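\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\WBP}{\mathcal{WBP}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\wh}{\widehat}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[A short proof of a two weight theorem]{A short proof of the two weight theorem for fractional singular integrals with energy side conditions}
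\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sawyer, Shen and Uriarte-Tuero proved that an $\alpha$-fractional singular integral maps $L^2(\sigma)$ to $L^2(\omega)$ if it satisfies testing and weak boundedness conditions on quasicubes and the two measures, which may share atoms, satisfy Muckenhoupt and energy side conditions. We give a short, self-contained proof. The stopping form is bounded by a Carleson embedding and one weighted Cauchy--Schwarz inequality, with no size functional and no recursion. The far form is bounded by a covering argument and an absorption, with no functional energy and no two weight Poisson theorem. Only first derivatives of the kernel are used, so a change of variable turns quasicubes into cubes.

In the converse direction, we derive the Muckenhoupt conditions from the norm inequality under ellipticity alone, for all $0\le\alpha<n$.
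\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For Lebesgue measure, the $L^2$ inequality for the Hilbert transform is a consequence of Plancherel's theorem. The two weight problem asks when the inequality
\begin{equation}\label{problem}
\|T(f\sigma)\|_{L^2(\omega)}\le \fN\,\|f\|_{L^2(\sigma)}
\end{equation}
survives for a singular integral $T$ and two unrelated measures $\sigma$ and $\omega$ on $\R^n$.

\subsection{A short history of the problem}

Hunt, Muckenhoupt and Wheeden \cite{HuMuWh} settled the case of one weight. The theorems of David and Journ\'e \cite{DaJo} for Lebesgue measure, and of Sawyer \cite{Saw1} for fractional and Poisson integrals, suggested that \eqref{problem} should be decided by indicators of cubes. For the Hilbert transform, Nazarov, Treil and Volberg \cite{NTV2} confirmed this under a pivotal side condition, and Lacey, Sawyer and Uriarte-Tuero \cite{LaSaUr} brought in the notion of energy. The full characterization is due to Lacey, Sawyer, Shen and Uriarte-Tuero \cite{LaSaShUr} and Lacey \cite{Lac}, and to Hyt\"onen \cite{Hyt} when there are common atoms. Sawyer \cite{Saw2} has since reorganized and sharpened that proof.

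For general kernels in $\R^n$, Sawyer, Shen and Uriarte-Tuero \cite{SaShUr1} proved a $T1$ theorem with energy as a side condition; see also Lacey and Wick \cite{LaWi}. Its extension to quasicubes and common atoms is \cite[Theorem 1]{SaShUr3}, with full details in \cite{SaShUr2}, and this is the theorem we reprove. The same authors later removed the weak boundedness hypothesis by a separate argument \cite{SaShUr4}, and showed that the energy conditions are not necessary \cite{SaShUr5}.

Very recently Li, Shen, Volberg and Wick \cite{LiShVoWi} proved the $T1$ theorem for the vector Riesz transform with no side condition, and Li, Sawyer, Shen and Wick \cite{LiSaShWi} extended it to $L^p$. Their method uses cancellation against polynomials of degree $n$ and special properties of the Riesz kernel. It does not cover the general kernels of \cite{SaShUr3}.

\subsection{The present proof}

As far as we know, the existing proofs for general kernels all follow \cite{SaShUr1}. They have three heavy components, and we replace each of them.

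\begin{enumerate}
\item The \emph{stopping form} is split there into two sublinear forms, one of which needs the size functional, the bottom-up stopping time and the recursion of \cite{Lac}. We sort the cubes $K$ of a corona by the size of their normalized Poisson integral $t_K$. This number grows as $K$ shrinks, and the annuli around $K$ contribute amounts whose sum is at most $t_K$. The form can then be summed as in the classical proof of Hardy's inequality (Section \ref{s:stop}).

\item The \emph{far form} is reduced there, by the Intertwining Proposition, to functional energy. That in turn needs the two weight Poisson theorem of \cite{Saw1} and the verification of its two testing conditions. We expand a square, apply a weak type estimate that comes from a Vitali covering, and absorb (Section \ref{s:far}).

\item The \emph{Monotonicity Lemma} rests on a Taylor expansion and requires a H\"older continuous gradient. BiLipschitz maps destroy this property, so quasicubes must be carried through the whole argument. We use only that a Lipschitz function has variance at most a multiple of the variance of $x$. Quasicubes are then removed at the outset.
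\end{enumerate}

The frame of the proof is the established one. Random grids, good cubes and the separation of a paraproduct from a stopping form come from \cite{NTV1,NTV2}. Stopping on averages and on energy comes from \cite{NTV2,LaSaUr,LaSaShUr}, and the use of goodness of the larger cube in the stopping form from \cite{Lac}. Common atoms are handled by the off-diagonal Muckenhoupt quantity of \cite[Section 2.2]{LiShVoWi}. Other debts are recorded where they occur. Beyond elementary measure theory, the only results used without proof are martingale convergence and Doob's inequality, stated in \eqref{martingale}.

\begin{definition}
Cubes are products of half open intervals $[a,b)$ of equal length. A cube $Q$ has center $c_Q$ and side $\ell(Q)$, and $\lambda Q$ is its concentric dilate. Fix a biLipschitz homeomorphism $\Omega$ of $\R^n$. A \emph{quasicube} is a set $\Omega Q$. Its side is $\ell(Q)$, and its center, dilates and dyadic subquasicubes are the images of those of $Q$.
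\end{definition}

\section{Statement of the result}

Throughout, $0\le\alpha<n$ and $d=n-\alpha$. The measures $\sigma$ and $\omega$ are locally finite positive Borel measures on $\R^n$, and may have common atoms. Functions and kernels are real; complex ones can be split into real and imaginary parts. We write $\|\cdot\|_\sigma$ and $\|\cdot\|_\omega$ for the two $L^2$ norms, and $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\omega)$. The sign $\subset$ allows equality.

\subsection{Fractional singular integrals and the norm inequality}

We consider kernels that satisfy, for $x\neq y$,
\begin{equation}\label{CZ}
|K^\alpha(x,y)|\le C_0|x-y|^{-d},\qquad
|\nabla_xK^\alpha(x,y)|+|\nabla_yK^\alpha(x,y)|\le C_0|x-y|^{-d-1}.
\end{equation}
A \emph{family of truncations} assigns to each pair $0<\delta<R<\infty$ the kernel $\eta(|x-y|)K^\alpha(x,y)$, set equal to zero on the diagonal. Here $\eta=\eta_{\delta,R}$ is locally Lipschitz on $(0,\infty)$ and
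\begin{gather*}
|\eta(t)|\le C_0\min\{1,(t/\delta)^d\},\qquad t|\eta'(t)|\le C_0,\\
\eta(t)=1\ \text{ for } C_0\delta\le t\le R/C_0,\qquad \eta(t)=0\ \text{ for } t\ge C_0R.
\end{gather*}
The usual smooth truncations are of this kind, and so are the tangent line truncations of \cite{SaShUr3}. We let $\fN_{T^\alpha}$ be the best constant in \eqref{problem} that serves for all operators $T$ in such a family.

\subsection{Testing and weak boundedness}

Let $\fT_{T^\alpha}$, $\fT^*_{T^\alpha}$ and $\WBP_{T^\alpha}$ be the best constants in
\begin{gather*}
\|\one_QT(\one_Q\sigma)\|_\omega\le\fT_{T^\alpha}\,\sigma(Q)^{1/2},\qquad
\|\one_QT^*(\one_Q\omega)\|_\sigma\le\fT^*_{T^\alpha}\,\omega(Q)^{1/2},\\
|\langle T(\one_{Q'}\sigma),\one_Q\rangle|\le\WBP_{T^\alpha}\,\sigma(Q')^{1/2}\omega(Q)^{1/2}.
\end{gather*}
Here $Q$ is any quasicube, and $Q'\subset3Q\setminus Q$ is any quasicube of the same side. The operator $T$ runs over a family of truncations, which need not be the family that defines $\fN_{T^\alpha}$.

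\subsection{Poisson integrals and Muckenhoupt conditions}

For a quasicube $Q$ put
\[
\mathrm P^\alpha(Q,\nu)=\int\frac{\ell(Q)\,d\nu(y)}{(\ell(Q)+|y-c_Q|)^{d+1}}.
\]
Let $\omega^\circ(Q)$ be $\omega(Q)$ minus the largest $\omega$-mass of a common atom of $\sigma$ and $\omega$ in $Q$. Nothing is subtracted if there is no such atom. The one-tailed and punctured constants are
\[
\mathcal A_2^\alpha=\sup_Q\ \omega(Q)\int_{Q^c}\frac{d\sigma(y)}{(\ell(Q)+|y-c_Q|)^{2d}},\qquad
A_2^{\alpha,\mathrm{punct}}=\sup_Q\frac{\omega^\circ(Q)\,\sigma(Q)}{\ell(Q)^{2d}}.
\]
A star indicates that the measures are interchanged, and we set
\[
\mathfrak A_2^\alpha=\mathcal A_2^\alpha+\mathcal A_2^{\alpha,*}+A_2^{\alpha,\mathrm{punct}}+A_2^{\alpha,*,\mathrm{punct}}.
\]

\subsection{The energy conditions}

Let $\sP_Ju=\one_J\bigl(u-\omega(J)^{-1}\int_Ju\,d\omega\bigr)$, with $\sP_J=0$ if $\omega(J)=0$. Then
\begin{equation}\label{variance}
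\|\sP_Ju\|_\omega^2=\inf_c\int_J|u-c|^2\,d\omega
=\frac1{2\omega(J)}\int_J\int_J|u(x)-u(x')|^2\,d\omega(x)\,d\omega(x').
\end{equation}
We write $V(J)=\|\sP_J\mathbf x\|_\omega^2$, where $\mathbf x$ is the identity map of $\R^n$.

Fix $\mathbf r\ge1$ and $0<\varepsilon<1$. A dyadic subquasicube $J$ of $K$ is \emph{deeply embedded} in $K$ if
\[
\ell(J)\le2^{-\mathbf r}\ell(K)\quad\text{and}\quad
\dist(\Omega^{-1}J,\Omega^{-1}\partial K)\ge\tfrac12\ell(J)^\varepsilon\ell(K)^{1-\varepsilon}.
\]
Let $\cM_{\mathrm{deep}}(K)$ consist of the maximal such $J$. The energy constant is given by
\[
\cE_\alpha^2=\sup\frac1{\sigma(I)}\sum_i\ \sum_{J\in\cM_{\mathrm{deep}}(I_i)}
\Bigl(\frac{\mathrm P^\alpha(J,\one_I\sigma)}{\ell(J)}\Bigr)^2V(J),
\]
where the supremum is over quasicubes $I$ and partitions of $I$ into dyadic subquasicubes $I_i$. Its dual is $\cE_\alpha^*$.

\subsection{Statement of the theorem}

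Implied constants may depend on $n$, $\alpha$, $C_0$, $\mathbf r$, $\varepsilon$, the biLipschitz constants of $\Omega$, and the constant $c$ in \eqref{elliptic}.

\begin{theorem}\label{main}
Let $\alpha$, $\sigma$, $\omega$ and $\Omega$ be as above.
\begin{enumerate}
\item If the kernel of $T^\alpha$ satisfies \eqref{CZ}, then
\[
\fN_{T^\alpha}\lesssim\sqrt{\mathfrak A_2^\alpha}+\fT_{T^\alpha}+\fT^*_{T^\alpha}+\cE_\alpha+\cE_\alpha^*+\WBP_{T^\alpha}.
\]
\item If finitely many operators $T_j^\alpha$ have kernels satisfying \eqref{CZ} and, for some $c>0$,
\begin{equation}\label{elliptic}
\max_j|K_j^\alpha(x,y)|\ge c|x-y|^{-d},\qquad x\ne y,
\end{equation}
then $\sqrt{\mathfrak A_2^\alpha}\lesssim\sum_j\fN_{T_j^\alpha}$.
\end{enumerate}
\end{theorem}

\begin{remark}
This contains both parts of \cite[Theorem 1]{SaShUr3}, where the constants are written with $|Q|^{1/n}\approx\ell(Q)$. Our hypotheses are weaker in the following respects.
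\begin{itemize}
\item No H\"older condition is placed on $\nabla K^\alpha$.
\item $\cE_\alpha^2$ is only the first of the two suprema that make up $(\cE_\alpha^{\mathrm{strong}})^2$ there, and $\mathbf r,\varepsilon$ are arbitrary.
\item Condition \eqref{elliptic} follows at once from the ellipticity condition there. For $\alpha\ge n/2$, the necessity argument of \cite[Section 4]{SaShUr3} strengthens that condition to strong ellipticity, which we do not need.
\end{itemize}
\end{remark}

\section{Proof of Theorem \ref{main}: first reductions}

\subsection{From quasicubes to cubes}

Let $k$ be $K^\alpha$ or one of its truncations. For $x,x'\ne y$ we have, uniformly in the truncation,
\begin{equation}\label{kernel}
\begin{gathered}
|k(x,y)|\lesssim|x-y|^{-d},\\
|k(x,y)-k(x',y)|+|k(y,x)-k(y,x')|\lesssim\frac{|x-x'|}{\min\{|x-y|,|x'-y|\}^{d+1}}.
\end{gathered}
\end{equation}
The second line follows from the gradient bound if $|x-x'|$ is less than half the minimum, and from the size bound otherwise.

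Now replace $k$ by $k(\Omega x,\Omega y)$, and the measures by $E\mapsto\sigma(\Omega E)$ and $E\mapsto\omega(\Omega E)$. Conditions \eqref{kernel} and \eqref{elliptic} persist. The norm, testing, weak boundedness and punctured constants become the same constants over ordinary cubes. The one-tailed constants and Poisson integrals change by bounded factors. So does $V(J)$, by the last expression in \eqref{variance}, and hence so do the energy constants. (This invariance of energy is also used in \cite{LiShSaWi}.)

From now on we work with cubes, and \eqref{kernel} takes the place of \eqref{CZ}.

\subsection{The off-diagonal Muckenhoupt condition}

Put
\[
A=\sup_Q\ \ell(Q)^{-2d}\,(\omega\times\sigma)\{(x,y)\in Q\times Q:x\ne y\}
=\sup_Q\ \ell(Q)^{-2d}\int_Q\omega(Q\setminus\{y\})\,d\sigma(y).
\]
For $\alpha=0$ the next lemma is essentially in \cite[Section 2.2]{LiShVoWi}.

\begin{lemma}\label{l:A}
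We have $\max\{A_2^{\alpha,\mathrm{punct}},A_2^{\alpha,*,\mathrm{punct}}\}\le A\lesssim\mathfrak A_2^\alpha$. Moreover, for every $\rho>0$,
\begin{equation}\label{onescale}
\iint_{x\ne y}\frac{\rho\,|f(y)|\,|g(x)|}{(\rho+|x-y|)^{d+1}}\,d\sigma(y)\,d\omega(x)\lesssim\sqrt A\,\|f\|_\sigma\|g\|_\omega .
\end{equation}
\end{lemma}

\begin{proof}
The atoms of $\omega$ that are not atoms of $\sigma$ form a countable $\sigma$-null set. Thus $\omega(Q\setminus\{y\})\ge\omega^\circ(Q)$ for $\sigma$-almost every $y\in Q$. This and symmetry give the lower bound for $A$.

If $Q$ has no common atom, then $\omega(Q)\sigma(Q)\le A_2^{\alpha,\mathrm{punct}}\ell(Q)^{2d}$. Otherwise let $a$ and $b$ be common atoms in $Q$ of largest $\omega$-mass and largest $\sigma$-mass respectively. The set $Q\times Q$ is covered by $(Q\setminus\{a\})\times Q$, $Q\times(Q\setminus\{b\})$ and the point $(a,b)$. The punctured constants control the first two sets. The point matters only if $a\neq b$, and then a small cube around $a$ shows that $\omega(\{a\})\sigma(\{b\})\lesssim\mathcal A_2^\alpha|a-b|^{2d}$. Hence $A\lesssim\mathfrak A_2^\alpha$.

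Finally, tile $\R^n$ by cubes $Q$ of side $\rho$. Cauchy--Schwarz on the off-diagonal part of each $Q\times3Q$ gives
\[
\iint_{0<|x-y|<\rho}|f(y)g(x)|\,d\sigma\,d\omega
\le\sqrt A\,(3\rho)^d\sum_Q\|\one_{3Q}f\|_\sigma\|\one_Qg\|_\omega
\lesssim\sqrt A\,\rho^d\|f\|_\sigma\|g\|_\omega .
\]
The kernel in \eqref{onescale} is at most a multiple of $\sum_{i\ge0}2^{-i}(2^i\rho)^{-d}\one_{\{|x-y|<2^i\rho\}}$, so \eqref{onescale} follows.
\end{proof}

The difference of two truncations with the same $\delta,R$ is dominated by the kernels in \eqref{onescale} with $\rho=\delta$ and $\rho=R$. Its norm is therefore $O(\sqrt A)$, and the choice of family is immaterial. Thus part (1) of the theorem follows from a statement about a single operator.

\begin{proposition}\label{p:main}
Let $k$ be a bounded kernel that satisfies \eqref{kernel} and vanishes on the diagonal and for large $|x-y|$. Let $Tf(x)=\int k(x,y)f(y)\,d\sigma(y)$. Then its norm $\fN$ and its own testing and weak boundedness constants satisfy
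\[
\fN\lesssim\mathcal H:=\sqrt A+\fT+\fT^*+\WBP+\cE_\alpha+\cE_\alpha^* .
\]
\end{proposition}

In proving this we may assume that $\mathcal H<\infty$. Then $\fN<\infty$ by \eqref{onescale}.

\subsection{Good cubes and random grids}

Let $\kappa=\min\{\varepsilon,\frac1{2(d+1)}\}$. Fix a power of two $N\ge2^{\mathbf r}$ such that $4n/(N^\kappa-1)\le1/200$. Given $\ell_0>0$ and $\theta\in[0,\ell_0)^n$, we use the grid whose cubes of generation $i\ge0$ are
\[
\theta+\ell_i\bigl(z+[0,1)^n\bigr),\qquad z\in\mathbb Z^n,\quad \ell_i=N^{-i}\ell_0 .
\]
The parent of a grid cube $Q$ is $\wh Q$, and its $s$th ancestor is $Q^{(s)}$.

Let $f_Q$ be the $\sigma$-average of $f$ on $Q$. If $\sigma(Q)=0$ we put $f_Q=f_{\wh Q}$, or $f_Q=0$ in generation zero. The operators $\Delta_I^\sigma f=\sum_{\wh Q=I}(f_Q-f_I)\one_Q$ are mutually orthogonal projections in $L^2(\sigma)$, and $\Delta^\omega_J$ is defined in the same way. Martingale convergence and Doob's inequality state that
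\begin{equation}\label{martingale}
\one_I(f-f_I)=\sum_{J\subset I}\Delta_J^\sigma f\ \text{ in }L^2(\sigma),\qquad
\|\mathsf Mf\|_\sigma\le2\|f\|_\sigma,\ \text{ where }\ \mathsf Mf=\sup_Q|f|_Q\one_Q .
\end{equation}

\begin{definition}
A grid cube $J$ is \emph{good} if $\dist(J,Q^c)\ge\ell(J)^\kappa\ell(Q)^{1-\kappa}$ for every grid cube $Q\supsetneq J$. A grid cube $K$ is \emph{inner} if it has generation zero or $3K\subset\wh K$.
\end{definition}

A good cube $J$ is inner, and is deeply embedded in each of its proper ancestors. \emph{Its parent is inner too.} Indeed, since $\kappa\le\frac12$, the distance from $J$ to $\partial J^{(2)}$ is at least $\ell(\wh J)$, so $\wh J$ cannot touch that boundary.

\begin{lemma}\label{l:good}
To prove Proposition \ref{p:main} it suffices to show that $|\langle Tf,g\rangle|\lesssim\mathcal H\|f\|_\sigma\|g\|_\omega$, uniformly in the grid, when
\begin{equation}\label{goodfg}
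f=\sum_{I\in\cG}\Delta_I^\sigma f,\qquad g=\sum_{J\in\cG}\Delta_J^\omega g,
\end{equation}
and $\cG$ is a finite family of good cubes contained in one cube $Q_0$ of generation zero.
\end{lemma}

\begin{proof}
Let $f$ and $g$ have compact support and norm one, and choose $\theta$ uniformly at random. The value of $\theta$ modulo $\ell_i$ determines the cubes of generation $i$ and their martingale differences. Given that value, the position of such a cube inside its $s$th ancestor is uniformly distributed. So the conditional probability that the cube is not good is at most $\sum_{s\ge1}4nN^{-s\kappa}\le1/200$.

Let $f_{\rm bad}$ and $g_{\rm bad}$ be the sums of the martingale differences over the cubes that are not good. Then $\|f_{\rm bad}\|_\sigma^2+\|g_{\rm bad}\|_\omega^2$ has expectation at most $1/100$. With probability at least $3/4$, both norms are therefore at most $1/5$. If $\ell_0$ is large, then with probability at least $1/2$ one cube $Q_0$ of generation zero contains both supports. Fix a grid with both properties.

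Write $f=f_{Q_0}\one_{Q_0}+f_{\rm good}+f_{\rm bad}$, and split $g$ likewise. Expanding first $f$, and then $g$ in the term with $f_{\rm good}$, gives
\[
|\langle Tf,g\rangle|\le\fT+\fT^*+\tfrac25\fN+|\langle Tf_{\rm good},g_{\rm good}\rangle| .
\]
Since $T$ is bounded, the assumed estimate for finite sums applies to the last term. Taking the supremum over $f$ and $g$ yields $\fN\le C\mathcal H+\frac25\fN$.
\end{proof}

\section{Necessity of the Muckenhoupt conditions}

Here we prove part (2) of Theorem \ref{main}. The Whitney decomposition off the diagonal, and the idea of sharing out the common atoms between the two measures, appear in \cite{SaShUr3}. We sum over Whitney cubes by Cauchy--Schwarz instead of counting them, which removes the restriction $\alpha<n/2$.

Let $\mathbf k=(k_j)$ be the untruncated vector kernel, and in this section let $\fN=\sum_j\fN_{T_j^\alpha}$. By \eqref{kernel} and \eqref{elliptic} there is a constant $\lambda\ge3$ such that
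\[
|\mathbf k(x,y)-\mathbf k(c_Q,y)|\le\tfrac12|\mathbf k(c_Q,y)|,\qquad x\in Q,\ y\notin\lambda Q .
\]
Let $E$ be a bounded Borel set outside $\lambda Q$, and put $\mathbf h=\one_E\,\mathbf k(c_Q,\cdot)$. Choose truncations $T_j$ that leave the kernels unchanged on $Q\times E$. Then $\sum_jT_j(h_j\sigma)\ge\frac12\|\mathbf h\|_\sigma^2$ on $Q$, and so $\omega(Q)^{1/2}\|\mathbf h\|_\sigma\le2\fN$. Letting $E$ increase and using \eqref{elliptic}, we get
\begin{equation}\label{tail}
\omega(Q)\int_{(\lambda Q)^c}\frac{d\sigma(y)}{|y-c_Q|^{2d}}\lesssim\fN^2 .
\end{equation}
In particular $\omega(R)\sigma(R^\sharp)\lesssim\fN^2\ell(R)^{2d}$ for every cube $R$, where $R^\sharp=3\lambda R\setminus\lambda R$.

If $x\neq y$ lie in $Q$, and $R$ is the largest dyadic subcube of $Q$ with $x\in R$ and $y\notin\lambda R$, then $y\in R^\sharp$. Hence, for disjoint Borel sets $E,E'\subset Q$,
\begin{align*}
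\omega(E)\sigma(E')&\le\sum_R\omega(E\cap R)\,\sigma(E'\cap R^\sharp)\\
&\lesssim\fN\sum_R\ell(R)^d\bigl(\omega(E\cap R)\,\sigma(E'\cap R^\sharp)\bigr)^{1/2}
\lesssim\fN\,\ell(Q)^d\bigl(\omega(E)\sigma(E')\bigr)^{1/2}.
\end{align*}
The last step is Cauchy--Schwarz within each generation, where the sets $R^\sharp$ have bounded overlap, followed by a geometric series. Thus $\omega(E)\sigma(E')\lesssim\fN^2\ell(Q)^{2d}$.

Now assign each dyadic subcube of $Q$ of side $2^{-i}\ell(Q)$ to $E$ or to $E'$ by an independent fair coin toss. A pair of points in different subcubes falls in $E\times E'$ with probability $1/4$. Taking expectations and letting $i\to\infty$ gives $A\lesssim\fN^2$.

By Lemma \ref{l:A} this bounds both punctured constants. It also gives $\omega(Q)\sigma(\lambda Q\setminus Q)\lesssim\fN^2\ell(Q)^{2d}$, which together with \eqref{tail} bounds $\mathcal A_2^\alpha$. The adjoints satisfy the same hypotheses, so $\mathcal A_2^{\alpha,*}\lesssim\fN^2$ as well. \qed

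\section{The Lipschitz lemma and the energy lemma}

For the rest of the paper we fix $T$ as in Proposition \ref{p:main}, and $f,g,\cG,Q_0$ as in \eqref{goodfg}. Let $\cD$ be the tree of grid cubes contained in $Q_0$. Sums over cubes are taken in $\cD$ unless we say otherwise.

For any cube $K$ and Borel set $E$ put
\[
p(K,E)=\int_E\ \inf_{x\in K}|x-y|^{-d-1}\,d\sigma(y)\ \approx\ \frac{\mathrm P^\alpha(K,\one_E\sigma)}{\ell(K)} .
\]
This quantity is additive in $E$ and \emph{increases as $K$ shrinks}.

\begin{lemma}[Lipschitz lemma]\label{l:lip}
Let $M$ be any cube, and suppose that $\dist(E,M)\ge\frac12\ell(M)$. Then
\begin{enumerate}
\item[(a)] $p(M,E)\le p(J,E)\lesssim p(M,E)$ for all cubes $J\subset M$;
\item[(b)] $\|\sP_MTh\|_\omega\lesssim p(M,E)\,V(M)^{1/2}$ whenever $|h|\le\one_E$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y\in E$, the distances $|x-y|$ with $x\in M$ are all comparable. This gives (a). With \eqref{kernel} it also gives $|Th(x)-Th(x')|\lesssim p(M,E)|x-x'|$ on $M$, and (b) follows from \eqref{variance}.
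\end{proof}

Define a measure $\mu$ on the tree $\cD$ by the masses $\mu_J=\|\Delta_J^\omega\mathbf x\|_\omega^2$. By Bessel's inequality, $\sum_{J\subset M}\mu_J\le V(M)$ for any cube $M$. Equality holds if $M\in\cD$.

For $K\in\cD$, let $\cM(K)$ consist of the maximal cubes among those members of $\cG$ that are strictly contained in $K$. Each $M\in\cM(K)$ satisfies $3M\subset K$. Let $\cJ(K)$ consist of all $J\in\cD$ contained in a member of $\cM(K)$, and put
\[
\sQ_K=\sum_{M\in\cM(K)}\sP_M=\sum_{J\in\cJ(K)}\Delta_J^\omega,\qquad
e(K,F)=\sum_{J\in\cJ(K)}p(J,F\setminus K)^2\mu_J .
\]
The energy hypothesis is used only through the next lemma.

\begin{lemma}[Energy lemma]\label{l:energy}
There is a number $\cE\lesssim\cE_\alpha$ such that $\sum_ie(K_i,F)\le\cE^2\sigma(F)$ whenever $F\in\cD$ and the $K_i\in\cD$ are disjoint subcubes of $F$.
\end{lemma}

\begin{proof}
We may assume that there are finitely many $K_i$, so that they are part of a dyadic partition of $F$. By goodness, each $J\in\cJ(K_i)$ lies in some $L\in\cM_{\rm deep}(K_i)$. Lemma \ref{l:lip}(a) gives $p(J,F\setminus K_i)\lesssim p(L,F)$, and we have $\sum_{J\subset L}\mu_J\le V(L)$. Now apply the definition of $\cE_\alpha$.
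\end{proof}

\section{Estimates of NTV type}

Put $b_Q=f_Q-f_{\wh Q}$ for $Q\neq Q_0$, and $b_{Q_0}=0$. By \eqref{goodfg}, we have $f_{Q_0}=0$, and $b_Q\ne0$ only if $\wh Q\in\cG$. Also $\sum_Qb_Q^2\sigma(Q)=\|f\|_\sigma^2$. Define the \emph{below form}
\[
\sB=\sum_{J\ne Q_0}\ \sum_{Q\supsetneq\wh J}b_Q\,\langle T\one_Q,\Delta_J^\omega g\rangle .
\]
Let $\sB^*$ be the same form with $(T,f,\sigma)$ and $(T^*,g,\omega)$ interchanged.

\begin{lemma}\label{l:NTV}
We have $|\langle Tf,g\rangle-\sB-\sB^*|\lesssim(\sqrt A+\fT+\WBP)\|f\|_\sigma\|g\|_\omega$.
\end{lemma}

\begin{proof}
Let $f^i$ and $g^j$ be the sums of the martingale differences of generations $i$ and $j$. Thus $f^i=\sum b_Q\one_Q$, summed over generation $i+1$. Below, $J\in\cG$ has generation $j$. If $h$ vanishes on $3J$, we may subtract $k(c_J,y)$ from the kernel to get
\begin{equation}\label{offsupport}
|\langle Th,\Delta_J^\omega g\rangle|\lesssim\iint\frac{\ell_j}{|x-y|^{d+1}}\,|h(y)|\,|\Delta_J^\omega g(x)|\,d\sigma(y)\,d\omega(x).
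\end{equation}

Suppose first that $|i-j|\le2$. By \eqref{offsupport} and \eqref{onescale} with $\rho=\ell_j$, the terms $\langle T(\one_{(3J)^c}f^i),\Delta_J^\omega g\rangle$ have sum $O(\sqrt A\,\|f^i\|_\sigma\|g^j\|_\omega)$. The functions $\one_{3J}f^i$ and $\Delta_J^\omega g$ are constant on each of the boundedly many cubes of generation $j+3$ in $3J$. Any two such cubes satisfy
\[
|\langle T\one_{Q'},\one_Q\rangle|\lesssim(\fT+\WBP+\sqrt A)\,\sigma(Q')^{1/2}\omega(Q)^{1/2}.
\]
This is testing if they coincide and weak boundedness if they are adjacent. Otherwise it follows from the size of $k$ and $\omega(Q)\sigma(Q')\le A\,\ell(3J)^{2d}$. The cubes $3J$ have bounded overlap, so
\[
|\langle Tf^i,g^j\rangle|\lesssim(\sqrt A+\fT+\WBP)\|f^i\|_\sigma\|g^j\|_\omega .
\]

Next let $j\ge i+3$, and let $Q$ be the cube of generation $i+1$ containing $J$. Split $f^i=b_Q\one_Q+\one_{Q^c}f^i$. The first pieces, summed over $i$ and $J$, give exactly $\sB$. For $x\in J$ and $y\notin Q$, goodness gives $\ell(Q)+|x-y|\le2(\ell(Q)/\ell_j)^\kappa|x-y|$. Since $\kappa(d+1)\le\frac12$, it follows that
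\[
\frac{\ell_j}{|x-y|^{d+1}}\lesssim\Bigl(\frac{\ell_j}{\ell_{i+1}}\Bigr)^{1/2}\frac{\ell_{i+1}}{(\ell_{i+1}+|x-y|)^{d+1}} .
\]
By \eqref{offsupport} and \eqref{onescale}, the second pieces contribute $O(N^{-(j-i)/2}\sqrt A\,\|f^i\|_\sigma\|g^j\|_\omega)$.

The case $i\ge j+3$ is symmetric and produces $\sB^*$. Cauchy--Schwarz in $i$ and $j$ sums all the errors.
\end{proof}

By symmetry, it remains to prove that
\begin{equation}\label{goal}
|\sB|\lesssim(\fT+\cE+\sqrt A)\|f\|_\sigma\|g\|_\omega .
\end{equation}

\section{The corona decomposition and the splitting}

\subsection{The stopping cubes}

Write $\beta_F=|f|_F$. We build a family $\cF$ starting from $Q_0$. The stopping children of $F\in\cF$ are the maximal cubes $G\subsetneq F$ such that
\[
\text{(i)}\ \ |f_G|>4\beta_F,\qquad\text{or}\qquad
\text{(ii)}\ \ G\text{ is inner and }e(G,F)>4\cE^2\sigma(G).
\]
For such a child we write $G^*=F$. The corona $\cC_F$ consists of the cubes $K$ for which $F$ is the smallest stopping cube containing $K$. Thus $|f_K|\le4\beta_F$ for all $K\in\cC_F$.

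A child of type (i) has $b_G\ne0$ by maximality, so $\wh G\in\cG$. A child of type (ii) contains a member of $\cG$. Hence $\cF$ is finite. Moreover, every stopping cube is inner or has an inner parent in $\cD$, and therefore
\begin{equation}\label{nest}
3F\subset F^{**}\quad\text{whenever $F\in\cF$ and $F^{**}$ is defined.}
\end{equation}

The children of each type have total measure at most $\frac14\sigma(F)$, by Chebyshev's inequality for (i) and Lemma \ref{l:energy} for (ii). So the disjoint sets $F\setminus\bigcup_{G^*=F}G$ have measure at least $\frac12\sigma(F)$, and
\begin{equation}\label{quasi}
\sum_{F\in\cF}\beta_F^2\,\sigma(F)\le2\|\mathsf Mf\|_\sigma^2\le8\|f\|_\sigma^2 .
\end{equation}

\subsection{The splitting of the below form}

Put $g_K=\sum_{\wh J=K}\Delta_J^\omega g$. These functions are orthogonal. If $g_K\ne0$, then $K$ is the parent of a good cube and so is inner. We have
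\[
\sB=\sum_{K\ne Q_0}\langle T\varphi_K,g_K\rangle,\qquad \varphi_K=\sum_{Q\supsetneq K}b_Q\one_Q .
\]
By telescoping, $\varphi_K$ equals $f_{\wh K}$ on $\wh K$, and equals $f_{\wh Q}$ on $\wh Q\setminus Q$ whenever $K\subset Q\subsetneq Q_0$. For $K\in\cC_F$ this gives
\begin{equation}\label{split}
\varphi_K=f_{\wh K}\one_F-\sum_{Q:\,K\subsetneq Q\subsetneq F}(f_{\wh K}-f_{\wh Q})\one_{\wh Q\setminus Q}+\sum_{G\in\cF:\,K\subset G\ne Q_0}h_G,
\end{equation}
where
\[
h_G=\sum_{Q:\,G\subset Q\subsetneq G^*}f_{\wh Q}\one_{\wh Q\setminus Q},\qquad |h_G|\le4\beta_{G^*}\one_{G^*\setminus G}.
\]
The three terms of \eqref{split} define the paraproduct, stopping and far forms. The diagram shows the constant that controls each one:
\[
\begin{array}{ccccccc}
\sB&=&\displaystyle\sum_{F\in\cF}\sB_{\rm para}^F&-&\displaystyle\sum_{F\in\cF}\sB_{\rm stop}^F&+&\sB_{\rm far}\\[3ex]
&&\fbox{$\fT$}&&\fbox{$\cE$}&&\fbox{$\cE+\sqrt A$}
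\end{array}
\]

The paraproduct is immediate. For $K\in\cC_F\setminus\{Q_0\}$ we have $|f_{\wh K}|\le4\beta_F+|b_F|$, the second term being needed only for $K=F$. Testing and orthogonality give
\[
|\sB_{\rm para}^F|=\Bigl|\Bigl\langle T\one_F,\sum_{K\in\cC_F\setminus\{Q_0\}}f_{\wh K}\,g_K\Bigr\rangle\Bigr|
\le\fT\,(4\beta_F+|b_F|)\,\sigma(F)^{1/2}\Bigl(\sum_{K\in\cC_F}\|g_K\|_\omega^2\Bigr)^{1/2}.
\]
By Cauchy--Schwarz and \eqref{quasi},
\begin{equation}\label{para}
\sum_{F\in\cF}|\sB_{\rm para}^F|\lesssim\fT\,\|f\|_\sigma\|g\|_\omega .
\end{equation}

\section{Control of the far form by energy and $A$}\label{s:far}

\begin{proposition}\label{p:far}
We have $|\sB_{\rm far}|\lesssim(\cE+\sqrt A)\|f\|_\sigma\|g\|_\omega$.
\end{proposition}

\subsection{A covering lemma}

The next lemma plays the role of the backward Poisson testing inequality in \cite{LaSaShUr,SaShUr3}. Its first step is a form of the energy Muckenhoupt estimate of \cite{SaShUr3}.

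\begin{lemma}\label{l:cover}
Let $F\in\cD$ and $s\ge0$, and let $\cJ\subset\cD$ be any family of cubes of generation at least $s$. Then
\[
\sum_{J\in\cJ}\frac{\sigma(F\cap3J^{(s)})}{\ell(J^{(s)})^{d+1}}\,\mu_J\lesssim N^{-s}\bigl(A\,\sigma(F)\,\mu(\cJ)\bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
For any cube $H$ and any point $y$ we have $V(H)\le n\ell(H)^2\omega(H\setminus\{y\})$. To see this, take $c=y$ in \eqref{variance} if $y\in H$, and $c=c_H$ otherwise. Given any cube $R$ and $\rho>0$, sum this over the maximal $H\in\cD$ with $H\subset R$ and $\ell(H)\le\rho$. Integrating over $y\in R$ against $\sigma$, we get
\begin{equation}\label{energyA}
\sigma(R)\ \mu\{J\subset R:\ell(J)\le\rho\}\le n\rho^2A\,\ell(R)^{2d}.
\end{equation}

Let $a_J$ be the coefficient of $\mu_J$ in the lemma, and let $t>0$. Run through the cubes $3J^{(s)}$ with $J\in\cJ$ and $a_J>t$ in order of decreasing size. Keep each one that is disjoint from those already kept. The kept cubes $R$ are disjoint and satisfy $t\,\ell(R)^{d+1}\lesssim\sigma(F\cap R)$. Every $J\in\cJ$ with $a_J>t$ lies in $3R$ for some kept $R$ with $\ell(J)\le N^{-s}\ell(R)$. Applying \eqref{energyA} to the cubes $3R$ gives
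\[
\mu\{J\in\cJ:a_J>t\}\lesssim N^{-2s}A\sum_R\frac{\ell(R)^{2d+2}}{\sigma(F\cap R)}\lesssim\frac{N^{-2s}A\,\sigma(F)}{t^2}.
\]
The left side is also at most $\mu(\cJ)$. Now integrate in $t$, using $\int_0^\infty\min\{u,v/t^2\}\,dt=2\sqrt{uv}$.
\end{proof}

\subsection{Proof of Proposition \ref{p:far}}

Since $\sum_{K\subset G}g_K=\sQ_Gg$, we have
\[
\sB_{\rm far}=\langle\Psi,g\rangle,\qquad \Psi=\sum_{G\in\cF\setminus\{Q_0\}}\sQ_GTh_G .
\]
For $F\in\cF$ define a function on $\cD$ by
\[
w_F(J)=\beta_F\,p(J,F\setminus G)\quad\text{if $J\in\cJ(G)$ and $G^*=F$},
\]
and $w_F(J)=0$ if there is no such $G$. Put
\[
W=\sum_{F\in\cF}w_F,\qquad X=\sum_JW(J)^2\mu_J .
\]
The function $W$ is bounded, by Lemma \ref{l:lip}(a) and the finiteness of $\cF$ and $\cG$. Hence $X<\infty$.

\emph{Step 1: $\|\Psi\|_\omega^2\lesssim X$.} Terms of $\Psi$ with disjoint cubes are orthogonal. Suppose that $G\subset G'$ have stopping parents $F$ and $F'$. Then $\cJ(G)\subset\cJ(G')$, so Lemma \ref{l:lip} gives
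\begin{align*}
|\langle\sQ_GTh_G,\sQ_{G'}Th_{G'}\rangle|
&\le\sum_{M\in\cM(G)}\|\sP_MTh_G\|_\omega\|\sP_MTh_{G'}\|_\omega\\
&\lesssim\sum_{M\in\cM(G)}\beta_F\,p(M,F\setminus G)\,\beta_{F'}\,p(M,F'\setminus G')\,V(M)\\
&\le\sum_{J\in\cJ(G)}w_F(J)\,w_{F'}(J)\,\mu_J .
\end{align*}
Summing over $G\subset G'$ proves the claim.

\emph{Step 2: expansion of the square.} We expand $W^2$ along chains of stopping cubes, as is customary for positive dyadic operators; see for instance \cite{CaOrVe}. For $F\in\cF$ let
\[
S_F=\sum_{F'}\beta_{F'}\,p(F,F'\setminus G').
\]
Here $F'$ runs over the stopping cubes at least three stopping generations above $F$, and $G'$ is the stopping child of $F'$ containing $F$. By \eqref{nest} we have $3F\subset G'$. So if $J\in\cJ(G)$ and $G^*=F$, then Lemma \ref{l:lip}(a) gives, with the same range of $F'$,
\begin{equation}\label{SF}
S_F\le W(J)\qquad\text{and}\qquad\sum_{F'}w_{F'}(J)\lesssim S_F .
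\end{equation}
For pairs of stopping cubes at most two generations apart we use $2w_Fw_{F'}\le w_F^2+w_{F'}^2$. Since the stopping cubes containing a given $J$ form a chain, we obtain $W^2\lesssim\sum_Fw_F^2+\sum_FS_Fw_F$. Lemma \ref{l:energy} gives $\sum_Jw_F(J)^2\mu_J\le\cE^2\beta_F^2\sigma(F)$. Hence, by \eqref{quasi},
\begin{equation}\label{X}
X\lesssim\cE^2\|f\|_\sigma^2+\sum_FS_F\sum_Jw_F(J)\mu_J .
\end{equation}

\emph{Step 3: absorption.} For $s\ge0$ let
\[
\cJ_{F,s}=\bigcup_{G^*=F}\bigl\{J\in\cJ(G):\ J^{(s)}\text{ is defined},\ J^{(s)}\subset F,\ 3J^{(s)}\not\subset G\bigr\}.
\]
Let $J\in\cJ(G)$ with $G^*=F$, and let $y\in F\setminus G$. If $s$ is the least integer with $y\in3J^{(s)}$, then $J\in\cJ_{F,s}$ and $\sup_{x\in J}|x-y|\gtrsim\ell(J^{(s)})$. Therefore
\[
w_F(J)\lesssim\beta_F\sum_{s:\,J\in\cJ_{F,s}}\frac{\sigma(F\cap3J^{(s)})}{\ell(J^{(s)})^{d+1}} .
\]

For fixed $J$ and $s$, at most three cubes $F$ have $J\in\cJ_{F,s}$. Indeed, any such $F$ contains the smallest stopping cube $F_0\supset J^{(s)}$. If $F$ were three or more generations above $F_0$, then \eqref{nest} would give $3J^{(s)}\subset F_0^{**}\subset G$, which is excluded. With \eqref{SF} this shows that
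\[
\sum_FS_F^2\,\mu(\cJ_{F,s})\le3X .
\]
By Lemma \ref{l:cover}, Cauchy--Schwarz in $F$, and \eqref{quasi}, the last term of \eqref{X} is at most a multiple of
\[
\sqrt A\,\sum_{s\ge0}N^{-s}\sum_F\beta_F\,\sigma(F)^{1/2}\,S_F\,\mu(\cJ_{F,s})^{1/2}\lesssim\sqrt A\,\|f\|_\sigma X^{1/2}.
\]
Since $X$ is finite, \eqref{X} now yields $X\lesssim(\cE^2+A)\|f\|_\sigma^2$. Step 1 completes the proof. \qed

\section{The stopping form}\label{s:stop}

Fix $F\in\cF$ and write $u_Q=T\one_{\wh Q\setminus Q}$. By \eqref{split},
\[
\sB_{\rm stop}^F=\sum_{K\in\cC_F}\ \sum_{Q:\,K\subsetneq Q\subsetneq F}(f_{\wh K}-f_{\wh Q})\,\langle u_Q,g_K\rangle .
\]

\begin{proposition}\label{p:stop}
We have
\[
|\sB_{\rm stop}^F|\lesssim\cE\Bigl(\sum_{I\in\cC_F}\|\Delta_I^\sigma f\|_\sigma^2\Bigr)^{1/2}\Bigl(\sum_{K\in\cC_F}\|g_K\|_\omega^2\Bigr)^{1/2}.
\]
\end{proposition}

\begin{proof}
For $K\in\cC_F$ put $t_K=p(K,F\setminus K)$. This number increases as $K$ shrinks.

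Let $\cP$ be the set of pairs $(Q,L)$ of cubes in $\cC_F\setminus\{F\}$ such that $L$ is maximal among the inner cubes strictly contained in $Q$, and
\[
q_{Q,L}:=p(L,\wh Q\setminus Q)>0 .
\]
For fixed $Q$ the cubes $L$ are disjoint, and $3L\subset Q$. For fixed $K$ the sets $\wh Q\setminus Q$ with $K\subsetneq Q\subsetneq F$ are disjoint subsets of $F\setminus K$. The monotonicity and additivity of $p$ therefore give the key inequality
\begin{equation}\label{clock}
\sum_{(Q,L)\in\cP:\ L\supset K}q_{Q,L}\le t_K,\qquad K\in\cC_F .
\end{equation}

For $m\in\mathbb Z$ let $\cK_m$ consist of the cubes $K\in\cC_F\setminus\{F\}$ with $g_K\ne0$ and $2^{m-1}<t_K\le2^m$. Such a cube is inner and was not stopped, so $t_K^2\,\mu(\cJ(K))\le e(K,F)\le4\cE^2\sigma(K)$. That is,
\begin{equation}\label{level}
\mu(\cJ(K))\le16\,\cE^2\,4^{-m}\sigma(K),\qquad K\in\cK_m .
\end{equation}
In a nonzero term of $\sB^F_{\rm stop}$, the cube $K$ is inner and $\sigma(\wh Q\setminus Q)>0$. So $K\subset L$ for exactly one $L$ with $(Q,L)\in\cP$, and $t_K\ge t_L>0$. Hence
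\[
\sB_{\rm stop}^F=\sum_{(Q,L)\in\cP}\ \sum_{m:\,2^m\ge t_L}\Lambda_{Q,L,m},\qquad
\Lambda_{Q,L,m}=\sum_{K\in\cK_m,\ K\subset L}(f_{\wh K}-f_{\wh Q})\langle u_Q,g_K\rangle .
\]

\emph{Step 1: one pair and one level.} We claim that
\begin{equation}\label{block}
|\Lambda_{Q,L,m}|\lesssim\cE\,2^{-m}q_{Q,L}\ Y_{Q,L,m}^{1/2}\,Z_{L,m}^{1/2},
\end{equation}
where
\begin{align*}
Y_{Q,L,m}&=\int_L\bigl(|\Delta_Q^\sigma f|^2+|\Delta_{\wh Q}^\sigma f|^2\bigr)d\sigma+\sum_{I\in\cC_F:\ I\subset L,\ t_I\le2^m}\|\Delta_I^\sigma f\|_\sigma^2,\\
Z_{L,m}&=\sum_{K\in\cK_m,\ K\subset L}\|g_K\|_\omega^2 .
\end{align*}
In this step $K$ and $K'$ range over the cubes of $\cK_m$ contained in $L$. Put
\[
\gamma_K=f_{\wh K}-f_{\wh Q},\qquad \nu_K=\sum_{J\in\cG:\ \wh J=K}\|\Delta_J^\omega u_Q\|_\omega^2 .
\]
Cauchy--Schwarz gives $|\Lambda_{Q,L,m}|^2\le Z_{L,m}\sum_K\gamma_K^2\nu_K$. Since $3L\subset Q$, Lemma \ref{l:lip} and \eqref{level} give the Carleson condition
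\[
\sum_{K'\subset K}\nu_{K'}\le\sum_{M\in\cM(K)}\|\sP_Mu_Q\|_\omega^2\lesssim q_{Q,L}^2\,\mu(\cJ(K))\lesssim\cE^24^{-m}q_{Q,L}^2\,\sigma(K).
\]
Apply this to the maximal $K$ with $\gamma_K^2>\tau$, and integrate over $\tau>0$. The result is
\[
\sum_K\gamma_K^2\nu_K\lesssim\cE^24^{-m}q_{Q,L}^2\int_L\sup_K\gamma_K^2\one_K\,d\sigma .
\]

To bound the supremum, let $h$ be the sum of the differences $\Delta_I^\sigma f$ over those $I\in\cC_F$ with $I\subset L$ and $t_I\le2^m$. On $K$ we have
\[
\gamma_K=\sum_{I:\ \wh K\subsetneq I\subset\wh Q}\Delta_I^\sigma f .
\]
In a nonzero term with $I\subsetneq Q$, the cube $I$ is good, hence inner, hence contained in $L$. It also satisfies $I\in\cC_F$ and $t_I\le t_K\le2^m$. These terms are therefore exactly the terms of $h$ with $I\supsetneq\wh K$, and they add up to the average $h_{\wh K}$. Thus
\[
|\gamma_K|\le|\Delta_Q^\sigma f|+|\Delta_{\wh Q}^\sigma f|+\mathsf Mh\qquad\text{on }K .
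\]
Doob's inequality now bounds the integral above by a multiple of $Y_{Q,L,m}$, which proves \eqref{block}.

\emph{Step 2: summation.} We sum \eqref{block} by Cauchy--Schwarz with the weights $2^{-m}q_{Q,L}$. On the side of $g$, inequality \eqref{clock} gives
\[
\sum_{(Q,L)\in\cP}\sum_m2^{-m}q_{Q,L}\,Z_{L,m}\le\sum_m\sum_{K\in\cK_m}2^{-m}t_K\|g_K\|_\omega^2\le\sum_{K\in\cC_F}\|g_K\|_\omega^2 .
\]
On the side of $f$ we sum first in $m$, using $\sum_{2^m\ge t}2^{-m}\le2/t$:
\begin{align*}
\sum_{(Q,L)\in\cP}\ \sum_{2^m\ge t_L}2^{-m}q_{Q,L}\,Y_{Q,L,m}
&\le2\sum_{(Q,L)\in\cP}\frac{q_{Q,L}}{t_L}\int_L\bigl(|\Delta_Q^\sigma f|^2+|\Delta_{\wh Q}^\sigma f|^2\bigr)d\sigma\\
&\quad+2\sum_{I\in\cC_F:\ t_I>0}\|\Delta_I^\sigma f\|_\sigma^2\sum_{(Q,L)\in\cP:\ L\supset I}\frac{q_{Q,L}}{t_I}\\
&\le6\sum_{I\in\cC_F}\|\Delta_I^\sigma f\|_\sigma^2 .
\end{align*}
The last line uses \eqref{clock}, with $K=L$ in the first sum and $K=I$ in the second. It also uses that the cubes $L$ paired with a given $Q$ are disjoint subsets of $Q$, and that $Q$ and $\wh Q$ both lie in $\cC_F$. This proves the proposition.
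\end{proof}

The coronas are disjoint, so Proposition \ref{p:stop} and Cauchy--Schwarz give $\sum_F|\sB_{\rm stop}^F|\lesssim\cE\|f\|_\sigma\|g\|_\omega$. Together with \eqref{para} and Proposition \ref{p:far}, this proves \eqref{goal}. Lemmas \ref{l:NTV} and \ref{l:good} then give Proposition \ref{p:main}, and the proof of Theorem \ref{main} is complete.

\end{document}
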